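# The capacity–memory tradeoff of degraded broadcast channels: approximation at all cache sizes, two receivers, and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saeedi Bidokhti, Wigger and Yener determined the global capacity–memory tradeoff of a degraded broadcast channel when the total cache budget is small or large. We treat all budgets and all cache assignments, allowing arbitrary coded placement. We determine the tradeoff within a factor 2 for erasure channels, a factor 6 for Gaussian channels, and a factor O((log K)^{1/3}) for every degraded channel with K receivers. For a fixed finite input alphabet the factor is a constant. For two receivers we determine the tradeoff exactly. Finally, we find the exact endpoint of the large-budget regime for every degraded channel, and of the small-budget regime for erasure channels with a strictly weakest receiver.

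## 1. Introduction

### 1.1 Model

We use the model of [1], with information measured in nats. A transmitter has D ≥ K ≥ 2 independent uniform files W₁,…,W_D of rate R. Before demands are known, receiver k stores an arbitrary function Z_k of the library, of rate at most M_k. Each receiver then demands a file, and the demands become known to all. The transmitter makes n uses of a memoryless degraded broadcast channel (BC) X – Y_K – ⋯ – Y₁. The error probability must vanish for every demand vector. The channel has finite alphabets or is Gaussian with a power constraint.

The supremum of achievable rates is C = C(M₁,…,M_K). The global tradeoff C\*(M) is the supremum of C subject to ΣM_k ≤ M.

Put m_k = M_k/D. For any vector x, write x(S) = Σ_{k∈S} x_k. A *chain* is a Markov chain U₁ – ⋯ – U_s – (Y₁,…,Y_K) with U_s = X; we take U₀ constant. For nonempty S = {k₁ < ⋯ < k_s}, the symmetric capacity without caches is [2]

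$$C_S=\sup_{\text{chains}}\ \min_i I(U_i;Y_{k_i}|U_{i-1}).$$

For an input law P, define

$$C_S(P)=\sup_{\text{chains with }X\sim P}\ \min_{j\le s}\frac1j\sum_{i\le j} I(U_i;Y_{k_i}|U_{i-1}).$$

We have C_S(P) ≤ C_S. Indeed, receiver k_j decodes the first j layers of a superposition code, so it suffices to fill the layers with the messages in order. Consequently sup_P C_S(P) = C_S. Degradedness and the chain rule give

$$C_S(P)\le I_P(X;Y_{k_j})/j,\qquad j=1,\dots,s.\tag{1}$$

With minima over nonempty sets, define

$$\Phi=\sup_P\min_S\,[m(S)+C_S(P)],\qquad \Phi_0=\min_S\,[m(S)+C_S].$$

Finally, let C₀ = C_{[K]} and Λ = max_P Σ_k I_P(X;Y_k).

### 1.2 Previous results

The bound C ≤ Φ₀ is due to Saeedi Bidokhti, Wigger and Timo [3]. It was refined in [1, Theorem 5], in part by imposing one input law on all sets S. The main exact result [1, Corollary 11] is:

- C\*(M) ≤ C₀ + M/D, with equality up to a budget M^single.
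- C\*(M) ≤ Λ/K + M/(KD), with equality for M ≥ D(K−1)Λ.

For an erasure BC with point-to-point capacities c₁ < c₂ ≤ ⋯ ≤ c_K, the first threshold is M^single = DC₀(c₂−c₁)/((K−1)c₁). Between the two regimes, [1] proves no bound on the gap. It also leaves open whether the thresholds are sharp.

Other results concern more special models.

- For a noiseless link, the delivery load is known within a factor 2.00884 for equal caches [4]. A factor 12 for unequal caches is given in [5].
- For Gaussian BCs with equal caches, order-optimality is known in the high-SNR limit [6].
- For two receivers, the exact tradeoff is known for a noiseless shared link [7], and for the Gaussian BC under uncoded placement [8].
- Erasure BCs with equal caches at a group of weak receivers are studied in [3, 9].

I know of no earlier constant-factor result for these noisy channels with arbitrary cache sizes and channel strengths.

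### 1.3 New results

**Theorem 1 (all cache sizes).** For all D ≥ K and all M₁,…,M_K, we have C ≤ Φ ≤ Φ₀, and the following lower bounds hold.

(a) For every erasure BC, C ≥ Φ₀/2.

(b) For every Gaussian BC, at all SNRs, C ≥ Φ₀/6.

(c) For every degraded BC with finite input alphabet 𝒳,
$$C\ge \frac{\Phi_0}{1+2\sqrt{2|\mathcal X|\ln|\mathcal X|}}.$$
For binary inputs the denominator is less than 4.34.

(d) For every degraded BC, with λ = 1 + ln K,
$$C\ge \frac{\Phi}{\min\{1+2\sqrt\lambda,\ 6\lambda^{1/3}\}}.$$

Maximizing over cache assignments determines C\*(M) within the same factors for every M.

The lower bounds are the new part of Theorem 1. The next two theorems need new converses.

**Theorem 2 (two receivers).** For every degraded BC with K = 2, every D ≥ 2 and all M₁, M₂,

$$C=\sup\min\Big\{a_1+I(U;Y_1),\ \ a_2+I(X;Y_2),\ \ b+I(X;Y_2|U),\ \ \tfrac12\big(a_2+b+I(X;Y_2)\big)\Big\}.$$

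The supremum is over U – X – (Y₁,Y₂) and 0 ≤ a_k ≤ M_k/D, with

$$b=\frac{M_1+M_2-a_1-a_2}{D-1}.$$

**Theorem 3 (sharp thresholds).**

(a) For every degraded BC and every M,
$$C^*(M)\le\frac{M+(D-1)\Lambda}{KD-1}.\tag{2}$$
Consequently, C\*(M) = Λ/K + M/(KD) if and only if M ≥ D(K−1)Λ.

(b) For an erasure BC with capacities 0 < c₁ < c₂ ≤ ⋯ ≤ c_K, we have C\*(M) = C₀ + M/D if and only if
$$M\le M^\dagger:=DC_0\Big(\sum_{k=2}^K\frac{c_1}{c_k-c_1}\Big)^{-1}.$$

The threshold M† exceeds M^single unless c₂ = c_K, and their ratio can approach K−1. In the four-receiver erasure example of [1], the exact range grows from M/D ≤ 0.068 to M/D ≤ 0.118 bits.

We do not determine the exact tradeoff at intermediate budgets for K ≥ 3. We also do not improve [4] in its special case.

## 2. Converse tools

Fix a code of length n and rate R. Let σ be an independent uniform permutation of [D], put V_i = W_{σ(i)}, and let receiver k demand V_k. By Fano's inequality,

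$$H(V_k|Y_k^n,Z_k,\sigma)\le n\varepsilon,$$

where ε → 0 along any reliable sequence of codes. Let J be independent and uniform on [n], and let P be the law of X_J. With Z_S = (Z_k)_{k∈S}, define

$$\beta_i(S)=\tfrac1n I(V_i;Z_S\mid V_1,\dots,V_{i-1},\sigma),\qquad 1\le i\le D.$$

The caches do not depend on σ. Hence this quantity is unchanged if V₁,…,V_i are replaced by any i distinct V's.

Clearly β_i(S) is nondecreasing in S. Independence of the files gives

$$n\beta_i(S)=I(V_i;Z_S,V_1,\dots,V_{i-1}|\sigma),$$

so it is also nondecreasing in i. The chain rule and this monotonicity yield

$$\sum_{i=1}^D\beta_i(S)\le D\,m(S),\qquad \sum_{i=1}^j\beta_i(S)\le j\,m(S)\quad(j\le D).\tag{3}$$

This averaging over demands follows [1]. The next lemma lets the receivers appear in any order, an idea also used for uncoded placement in [10].

**Lemma 1.** Let k₁,…,k_s be distinct receivers. Put S_i = {k₁,…,k_i} and ℓ_i = max S_i. There is a chain with X ∼ P such that

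$$R-\beta_i(S_i)-\varepsilon\le I(U_i;Y_{\ell_i}|U_{i-1}),\qquad i=1,\dots,s.$$

*Proof.* Put G₀ = σ and G_i = (σ, V_{k₁},…,V_{k_i}, Z_{S_i}). Fano's inequality and degradedness give

$$\begin{aligned}n(R-\beta_i(S_i)-\varepsilon)&\le I(V_{k_i};Y^n_{k_i}|G_{i-1},Z_{k_i})\le I(G_i;Y_{\ell_i}^n|G_{i-1})\\&=\sum_{t=1}^n I(G_i;Y_{\ell_i,t}\mid G_{i-1},Y_1^{t-1},\dots,Y_{\ell_i}^{t-1}).\end{aligned}$$

Set U_i = (J, G_i, Y₁^{J−1},…,Y_{ℓ_i}^{J−1}) for i ≥ 1. The last sum is at most nI(U_i;Y_{ℓ_i,J}|U_{i−1}). Each U_{i−1} is a function of U_i, and the channel is memoryless. Replacing U_s by X_J therefore produces a chain and can only increase the last bound. ∎

Apply the lemma to a set S in increasing order. Use β_i(S_i) ≤ β_i(S), average the first j inequalities, and apply (3). This gives R − ε ≤ m(S) + C_S(P). The law P is the same for every S, so **C ≤ Φ ≤ Φ₀**.

## 3. The scheme and the factor 2

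We use a standard random-coding fact [11, 1]. Draw a codebook of length τn i.i.d. from P, indexed by a tuple of messages. If receiver k knows some entries of the tuple, it can decode the others whenever their total rate is below τI_P(X;Y_k). The error probability averaged over codebooks does not depend on the value of the tuple, so repeated demands cause no difficulty.

We call τ the *time* of this slot. If a scheme of rate R meets its rate constraints non-strictly in total time at most 1, then C ≥ R. To see this, shrink all subfile rates by a factor tending to 1.

For a fixed input law P, write c_k = I_P(X;Y_k) and w_k = 1/c_k. A receiver with m_k ≥ R stores the whole library and needs no transmission.

**Lemma 2.** Let A be a set of receivers with c_k > 0 and q_k := m_k/R < 1. For every θ ≥ 0, the receivers in A can be served at rate R in time at most

$$\theta+\sum_{k\in A}\big(Rw_k(1-q_k)-\theta q_k\big)^+.\tag{4}$$

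*Proof.* We combine the product-form placement of [12, 5] with the joint cache–channel coding of [1]. For T ⊆ A, put

$$p_T=\prod_{j\in T}q_j\prod_{j\in A\setminus T}(1-q_j).$$

Split each file W_d into subfiles W_{d,T} of rates Rp_T. Receiver k stores all subfiles with k ∈ T, which uses memory DRq_k = M_k.

Let d_k be the demand of receiver k. For each nonempty S ⊆ A, send a codeword indexed by (W_{d_k,S∖{k}})_{k∈S}. Each k ∈ S knows every entry except its own. The time needed is therefore

$$\max_{k\in S}Rw_kp_{S\setminus\{k\}}\le\theta p_S+\sum_{k\in S}\big(Rw_kp_{S\setminus\{k\}}-\theta p_S\big)^+.$$

Every receiver obtains all its missing subfiles in this way. For k ∈ S we can write p_S = q_kπ_{S,k} and p_{S∖{k}} = (1−q_k)π_{S,k}, where Σ_{S∋k} π_{S,k} = 1. Summing over S gives (4). ∎

The threshold bound on the maximum is the one familiar from prophet inequalities [13].

**Proof of Theorem 1(a).** Take P uniform. For an erasure BC, C_S = 1/w(S); see [1]. Assume Φ₀ > 0, and put

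$$R=\Phi_0/2,\qquad A=\{k:m_k<R\},\qquad u_k=Rw_k.$$

For k ∈ A we have c_k ≥ Φ₀ − m_k > 0. The definition of Φ₀ gives

$$u(S)\,(2-q(S))\le1\qquad(S\subseteq A).\tag{5}$$

If q(A) ≤ 1, take θ = 0. Then (4) is at most u(A) ≤ 1.

Otherwise, order A by nonincreasing v_k = u_k(1−q_k)/q_k, with v_k = ∞ when q_k = 0. Let j be the first element at which the cumulative sum of the q_k exceeds 1, and let S be the set of its predecessors. Put

$$a=1-q(S)\in[0,q_j),\qquad p=a(1-q_j)/q_j\in[0,1].$$

Take θ = v_j. Then (4) equals θ + Σ_{k∈S}(u_k(1−q_k) − θq_k). This is at most

$$\begin{aligned}u(S)+\theta a&=(1-p)\,u(S)+p\,u(S\cup\{j\})\\&\le\frac{1-p}{1+a}+\frac{p}{1+a-q_j}\\&=\frac1{1+a}\Big(1+a\,\frac{1-q_j}{1-q_j+a}\Big)\le1,\end{aligned}$$

where the second line uses (5). Thus C ≥ R. ∎

*Remark.* With uncoded placement, the constant 2 cannot be improved relative to Φ₀. Consider a noiseless link of capacity 1, with each receiver caching a fraction q = t/K of the library. The optimal uncoded rate is R = (t+1)/(K−t) [14], while Φ₀ = min_s(sRq + 1/s) ≥ 2√(Rq). Let K → ∞ and then q → 0.

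## 4. Proof of Theorem 1(b)–(d)

On general channels, superposition can do much better than time sharing. We therefore split the receivers according to the product m_kc_k. Those with a small product ignore their caches and are served by superposition. The others are served by Lemma 2.

We use the following choices of P and of a set function f.

| Part | Input law P | f(S) |
|---|---|---|
| (b) | full-power Gaussian | C_S |
| (c) | uniform | C_S |
| (d) | arbitrary | C_S(P) |

Let φ = min_S[m(S) + f(S)]. In (b) and (c), φ = Φ₀. In (d), the supremum of φ over P is Φ. It suffices to compare C with φ, and we may assume φ > 0.

Choose 0 < ρ < 1 and κ > 0. Put R = ρφ and

$$B=\{k:\ m_k<R,\ \ m_kc_k<\kappa\varphi^2\}.$$

If m_k < R, then f({k}) > 0, and hence c_k > 0 in all three cases. For nonempty S ⊆ B,

$$f(S)\ge\varphi-m(S),\qquad m(S)\le\kappa\varphi^2w(S).\tag{6}$$

Serving B without caches takes time R/C_B, which we read as 0 if B is empty. Apply Lemma 2 with θ = ρ²/κ to the remaining receivers with m_k < R. They satisfy θq_k ≥ Rw_k, so the sum in (4) vanishes. Therefore

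$$R/C_B+\rho^2/\kappa\le1\quad\Longrightarrow\quad C\ge R.\tag{7}$$

The next two lemmas control B.

**Lemma 3.** Let B′ ⊆ B be nonempty, and suppose f(S)w(S) ≤ g for all nonempty S ⊆ B′. If 0 < x ≤ (1−ρ)/2 and gκ ≤ x(1−x), then f(B′) ≥ (1−x)φ.

*Proof.* For S ⊆ B′, let μ = m(S)/φ. By (6), μ(1−μ) ≤ gκ ≤ x(1−x). Hence μ ∉ (x, 1−x).

Build B′ from the empty set, one receiver at a time. Each step increases μ by less than ρ ≤ 1−2x, so μ cannot cross this interval. Thus m(B′) ≤ xφ, and (6) finishes the proof. ∎

**Lemma 4.** In case (b) or (d), suppose ρ ≤ 1/6 and κ ≤ 1/12. Then the j-th weakest receiver k of B has c_k ≥ jφ/2.

*Proof.* Relabel B as 1, 2, … in order of increasing strength. In both cases, (1) gives f(S) ≤ max_{k∈S} c_k/|S|.

For j ≤ 3, the set S = {1,…,j} has m(S) ≤ φ/2. Hence c_j/j ≥ f(S) ≥ φ/2.

Suppose j ≥ 4 is the first index at which the claim fails. Put i = ⌊j/3⌋ and S = {i+1,…,j}. Since |S| ≥ 2j/3, we have f(S) < 3φ/4. Also j−1 ≤ 3i+1 and c_j ≥ c₃ ≥ 3φ/2, so

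$$w(S)\le\frac2\varphi\Big(\sum_{l=i+1}^{3i+1}\frac1l+\frac13\Big)\le\frac2\varphi\Big(\ln3+\frac13\Big)<\frac3\varphi.$$

Here convexity bounds the sum by the integral of 1/z over [i+½, 3i+3/2]. By (6), m(S) < φ/4. Thus m(S) + f(S) < φ, a contradiction. ∎

### 4.1 The square-root bounds

Suppose f(S)w(S) ≤ g for every nonempty set S of receivers with positive c_k. Choose

$$\rho=\frac1{1+2\sqrt g},\qquad x=\frac{1-\rho}2=\rho\sqrt g,\qquad \kappa=\frac{x(1-x)}g.$$

By Lemma 3 and C_B ≥ f(B),

$$R/C_B+\rho^2/\kappa\le(\rho+x)/(1-x)=1.$$

So (7) gives

$$C\ge\varphi/(1+2\sqrt g).\tag{8}$$

In case (d), (1) gives f(S)w(S) ≤ Σ_{j≤|S|} 1/j ≤ λ. This proves the first bound in (d).

For (c), let h²(Q,Q′) = Σ_y(√Q(y) − √Q′(y))². Let Δ_k be the largest value of h² between two rows of the channel to receiver k. Ordentlich and Polyanskiy [15] prove that

$$I(U;Y_k)\le\Delta_k\,I(U;X)\quad\text{for every Markov chain }U-X-Y_k.$$

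Let Q₁, Q₂ be two rows attaining Δ_k, and let Q be the output law under uniform input. Relative entropy dominates h², and h is a metric. Hence

$$c_k\ge\frac{h^2(Q_1,Q)+h^2(Q_2,Q)}{|\mathcal X|}\ge\frac{\Delta_k}{2|\mathcal X|}.$$

For any chain it follows that

$$\sum_i w_{k_i}I(U_i;Y_{k_i}|U_{i-1})\le2|\mathcal X|\sum_iI(U_i;X|U_{i-1})\le2|\mathcal X|\ln|\mathcal X|.$$

Thus C_S w(S) ≤ 2|𝒳| ln|𝒳|, and (8) proves (c).

### 4.2 The cube-root bound

Take ρ = 1/(6λ^{1/3}) and κ = 3ρ² ≤ 1/12. Lemma 4 gives w(B) ≤ 2λ/φ, so m(B) ≤ 6ρ²λφ.

Partition B greedily into groups S with m(S) ≤ φ/2. Each m_k is below φ/6, so every group except possibly the last has m(S) > φ/3. There are therefore at most 1 + 18ρ²λ groups.

By (6), each group has C_S ≥ φ/2. Time sharing between the groups gives

$$R/C_B\le2\rho+36\rho^3\lambda\le\tfrac13+\tfrac16.$$

Since ρ²/κ = 1/3, (7) applies. This completes (d).

### 4.3 Gaussian channels

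Normalize the power to 1, and let N₁ ≥ ⋯ ≥ N_K be the noise variances. Then c_k = ½ ln(1+1/N_k). By the Gaussian BC capacity theorem [2], a rate r ≥ 0 satisfies r ≤ C_S exactly when

$$\Pi_S(r):=\sum_{i=1}^{|S|}N_{k_i}\big(e^{2ri}-e^{2r(i-1)}\big)=\int_0^\infty\big(e^{2r\,n_S(z)}-1\big)\,dz\le1.$$

Here n_S(z) = #{k ∈ S : N_k > z}.

Take ρ = 1/6 and κ = 1/12. By (7), it suffices to prove Π_B(φ/4) ≤ 1. We split the integral at z = 1/8.

*The range z ≥ 1/8.* Let B′ = {k ∈ B : N_k > 1/8}. If B′ is empty, this range contributes 0. Otherwise, consider a nonempty S ⊆ B′. We have three estimates:

- Π_S(C_S) ≤ 1 implies 2C_S Σ_{k∈S} N_k ≤ 1.
- Inequality (1) implies |S|C_S ≤ ½ ln 9 = ln 3.
- The inequality ln(1+y) ≥ 2y/(2+y) implies w_k ≤ 2N_k + 1.

Together they give C_S w(S) ≤ 1 + ln 3 < 9/4. Lemma 3 with g = 9/4 and x = 1/4 now gives C_{B′} ≥ 3φ/4.

The function Π_{B′} is convex and vanishes at 0, so Π_{B′}(φ/4) ≤ 1/3. Since n_B = n_{B′} on this range, its contribution is at most 1/3.

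*The range z < 1/8.* If n_B(z) = j, Lemma 4 gives jφ/2 ≤ ½ ln(1+1/z). This range therefore contributes at most

$$\int_0^{1/8}\Big(\sqrt{1+1/z}-1\Big)dz\le\int_0^{1/8}\Big(\sqrt{\tfrac9{8z}}-1\Big)dz=\frac58.$$

Since 1/3 + 5/8 < 1, part (b) follows. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The treatment of the caches is modeled on the noiseless two-user problem [7]. The channel code is a variant of the superposition piggyback code of [1].

**Converse.** Put a_k = β₁({k}), so that 0 ≤ a_k ≤ m_k by (3). Put b₀ = β₂({1,2}). The caches are functions of the library, so

$$(D-1)b_0\le\sum_{i=2}^D\beta_i(\{1,2\})=\tfrac1nH(Z_1,Z_2|V_1,\sigma)\le\sum_{k=1}^2\tfrac1nH(Z_k|V_1,\sigma)\le\sum_{k=1}^2(M_k-a_k).$$

Thus b₀ ≤ b. Lemma 1 for the orders (1,2) and (2,1) gives variables U and U′, with the same law of X, such that

$$R-\varepsilon\le a_1+I(U;Y_1),\qquad R-\varepsilon\le b+I(X;Y_2|U),$$
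$$R-\varepsilon\le a_2+I(U';Y_2),\qquad R-\varepsilon\le b+I(X;Y_2|U').$$

Since I(U′;Y₂) + I(X;Y₂|U′) = I(X;Y₂), all four bounds follow.

**Achievability.** Fix U, X, a₁, a₂, and let R be the minimum in the theorem. Note that b ≥ a₁ + a₂. Replace each of a₁, a₂, b by its minimum with R. The new values satisfy

$$\max(a_1,a_2)\le b\le R,\qquad Da_k\le M_k,\qquad a_1+a_2+(D-1)b\le M_1+M_2,\tag{9}$$

and

$$R-a_1\le I(U;Y_1),\quad R-b\le I(X;Y_2|U),\quad (R-a_2)+(R-b)\le I(X;Y_2).\tag{10}$$

For the last inequality, use the second term of the minimum if the original b is at least R. Otherwise use the fourth.

Let v = (a₁+a₂−b)⁺. By (9), we can choose r₁, r₂ ≥ 0 with

$$r_1+r_2=(b-a_1-a_2)^+,\qquad Da_k+(D-1)r_k\le M_k.$$

Split each file d into six parts, whose rates are nonnegative and sum to R.

| Part | F_d^0 | F_d^1 | F_d^2 | F_d^{12} | G_d^1 | G_d^2 |
|---|---|---|---|---|---|---|
| Rate | R−b | a₁−v | a₂−v | v | r₁ | r₂ |

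Receiver k stores F_d^k and F_d^{12} for all d. It also stores the modular differences G_d^k − G_1^k for d = 2,…,D. This fits in its cache. From any one G_d^k it can then recover all the others.

Use a superposition code generated from (U,X). The satellite is indexed by F_{d₂}^0. The cloud center is indexed by

$$\big(F^0_{d_1},\ F^2_{d_1},\ F^1_{d_2},\ G^1_{d_2},\ G^2_{d_1}\big).$$

Receiver 1 knows the third entry, and the remaining entries have total rate R − a₁. Receiver 2 knows the second entry, and the remaining entries have total rate R − a₂.

Each receiver restricts the codebook to its known entry. Then (10) is the usual set of conditions under which receiver 1 decodes the cloud center and receiver 2 jointly decodes both layers [2]. Each receiver thereby obtains all six parts of its file. ∎

## 6. Proof of Theorem 3

### 6.1 Large budgets

For a noiseless link with D = K and equal caches, (2) reduces to a bound of Vijith Kumar, Rai and Jacob [16, Theorem 2]. Like them, we use several deliveries of one file. On a noisy BC, these deliveries must be taken in the order of degradation.

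Use the setting of Section 2, with c_k = I_P(X;Y_k) and a_k = β₁({k}). Fano's inequality gives

$$\begin{aligned}0\le\tfrac1nI(X^n;Y_k^n|Z_k,V_k,\sigma)&=\tfrac1nI(X^n;Y_k^n|Z_k,\sigma)-\tfrac1nI(V_k;Y_k^n|Z_k,\sigma)\\&\le c_k-R+a_k+\varepsilon=:e_k.\end{aligned}\tag{11}$$

Run K deliveries with the same library and caches, and with independent channel noise. In delivery j, exchange the demands of receivers 1 and j. Let O_j be the output of receiver j in that delivery, in which it demands V₁.

Each demand vector is uniform over the vectors with distinct entries. Thus (11) holds in every delivery, with V_k replaced by the file that receiver k demands there.

Put E = (σ, V₂,…,V_D). For j < k, receiver k still demands V_k in delivery j, and V_k is part of E. Its channel is at least as strong as that of receiver j. Conditioning on further files cannot increase the input–output mutual information in (11). Hence

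$$I(V_1;O_j|Z_k,E)\le ne_k\qquad(j<k).$$

The O_j are independent given (V₁,E), and Z_k is a function of (V₁,E). Write O^k = (O₁,…,O_k). Then

$$\begin{aligned}I(V_1;O_k|O^{k-1},E)&\ge I(V_1;O_k|O^{k-1},Z_k,E)\\&=I(V_1;O^k|Z_k,E)-I(V_1;O^{k-1}|Z_k,E)\\&\ge n\big(R-\beta_D(\{k\})-\varepsilon\big)-n(k-1)e_k.\end{aligned}$$

By (3) and monotonicity, β_D({k}) ≤ M_k − (D−1)a_k. Also k−1 ≤ D−1 and e_k ≥ 0. Summing over k and using H(V₁) = nR, we obtain

$$\begin{aligned}R&\ge\sum_k\big[R-\varepsilon-M_k+(D-1)(a_k-e_k)\big]\\&=KD(R-\varepsilon)-\sum_kM_k-(D-1)\sum_kc_k.\end{aligned}$$

Since Σc_k ≤ Λ, this proves (2).

The right side of (2) is strictly below Λ/K + M/(KD) exactly when M < D(K−1)Λ. For all other M, equality holds by [1, Corollary 11]. This proves (a). ∎

### 6.2 Small budgets

Put m = M/D, and recall that C₀ = 1/w([K]). The condition M ≤ M† reads

$$m\sum_{k=2}^K\frac1{c_k-c_1}\le\frac{C_0}{c_1}.\tag{12}$$

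**Sufficiency.** We apply piggyback coding [3] to one strong receiver at a time. Split each file into a part of rate m, stored at receiver 1, and an uncached part of rate C₀. For each k ≥ 2, send receiver k its uncached part in time C₀/c_k. The remaining time is C₀/c₁.

By (12), this time can be divided into slots τ_k ≥ m/(c_k−c₁), for k = 2,…,K. In slot k, jointly encode two messages:

- a new piece, of rate c₁τ_k, of the uncached part demanded by receiver 1;
- the rate-m part demanded by receiver k.

Receiver 1 knows the second message and decodes the first. Receiver k decodes both, because c₁τ_k + m ≤ c_kτ_k. This achieves C₀ + m, which matches the upper bound C ≤ Φ₀.

**Necessity.** Suppose C\*(M) = C₀ + m. Take a reliable sequence of codes with total cache size at most M and rates R → C₀ + m.

For 0 ≤ c ≤ ln|𝒳|, let A_c ⊆ [n] contain each position independently with probability c/ln|𝒳|. For any function G of σ and the library, define

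$$\psi(c\,|\,G)=\tfrac1nH(X_{A_c}\mid A_c,G).$$

Then 0 ≤ ψ(c|G) ≤ c, and ψ is nondecreasing in c.

It is also concave in c. As a function of the n inclusion probabilities it is multilinear, so its pure second derivatives vanish. Its mixed second derivatives are nonpositive by submodularity of entropy. (This is the familiar monotonicity of erasure EXIT functions.) In particular, ψ(c|G)/c is nonincreasing.

We will also use the identity

$$\psi(c_k|G)-\psi(c_k|G,V_k)=\tfrac1nI(V_k;Y_k^n|G).\tag{13}$$

If G includes σ, then (13) and Fano's inequality give

$$\psi(c_k|G)\ge\psi(c_k|G,Z_k)\ge\tfrac1nH(V_k|G,Z_k)-\varepsilon+\psi(c_k|G,Z_k,V_k).$$

Let k₁ < ⋯ < k_s. Let G consist of σ and t of the files V_i, none of them demanded by these receivers. Iterating the last inequality, and using that ψ(c|·)/c is nonincreasing, gives

$$w_{k_1}\psi(c_{k_1}|G)\ge\sum_{i=1}^sw_{k_i}\big(R-\beta_{t+i}(\{k_1,\dots,k_i\})\big)-o(1).\tag{14}$$

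*Step 1: asymptotically, all memory is at receiver 1.* Put α_k = β_k([k]). By (3), α₁ + ⋯ + α_k ≤ km. Summation by parts gives

$$\sum_kw_k\alpha_k\le m\,w([K])-(w_1-w_2)(m-\alpha_1).$$

Apply (14) with G = σ and all the receivers. Since R·w([K]) → 1 + m·w([K]), we get

$$1\ge1+(w_1-w_2)(m-\alpha_1)-o(1).$$

Now w₁ > w₂ and α₁ ≤ m₁ ≤ m. Hence α₁ → m, and M_k → 0 for every k ≥ 2.

If 1 ∈ S, the D numbers β_i(S) are each at least α₁ and sum to at most Dm. Therefore each of them tends to m.

*Step 2: interpolation.* For 1 ≤ j ≤ K, put ψ_j(c) = ψ(c | σ, V₂,…,V_j), so that ψ₁ conditions only on σ. Define the affine functions

$$L_j(c)=C_0+\sum_{k>j}\Big(\frac{C_0\,c}{c_k}+m\,\frac{c-c_1}{c_k-c_1}\Big).$$

Apply (14) to the receivers 1, j+1,…,K. By Step 1,

$$\psi_j(c_1)\ge L_j(c_1)-o(1).\tag{15}$$

For j ≥ 2 we have H(Z_j) = o(n). Thus (13) and Fano's inequality give

$$\psi_{j-1}(c_j)\ge\psi_j(c_j)+C_0+m-o(1).\tag{16}$$

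Set c_{K+1} = c_K. We show by downward induction on j that ψ_j ≥ L_j − o(1) on [c₁, c_{j+1}]. For j = K, this follows from (15) and monotonicity, because L_K is constant.

Suppose it holds for some j ≥ 2. Then (16) gives

$$\psi_{j-1}(c_j)\ge L_j(c_j)+C_0+m-o(1)=L_{j-1}(c_j)-o(1).$$

By (15), the same bound holds at c₁. Concavity extends it to all of [c₁, c_j], which completes the induction.

Finally, ψ₁(c₂) ≤ c₂. Passing to the limit,

$$c_2\ge L_1(c_2)=C_0+c_2\Big(1-\frac{C_0}{c_1}\Big)+m(c_2-c_1)\sum_{k=2}^K\frac1{c_k-c_1}.$$

Rearranging and dividing by c₂ − c₁ gives (12). ∎

*Remark.* Theorem 1 of the arXiv text of [9], with one weak receiver and (p,q) = (0,1), gives the threshold M† when the strong receivers are identical. When they differ, the printed formula gives a larger value, which cannot be achieved.

This can be checked independently of Theorem 3. For capacities (1/100, 1/99, 1) bits, that formula gives R = 3/400 with M₁/D = 1/400 and no other cache. The fourth bound of Theorem 2, applied to receivers 1 and 2, requires 2R − M₁/(D−1) ≤ 1/99. For D ≥ 3 the left side is at least 9/800 > 1/99.
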